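\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The Hardy-Sobolev-Maz'ya inequality and the hyperbolic radius]
{The sharp Hardy-Sobolev-Maz'ya inequality with the hyperbolic radius
characterizes balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The following question was raised by Benguria, Frank and Loss in \cite{bfl}:

\medskip
\emph{For which domains $D\subset\R^n$, $n\ge3$, does
\[
\int_D\Big(|\nabla f|^2-\frac{f^2}{R^2}\Big)dx\ge
C_n\Big(\int_D|f|^{\frac{2n}{n-2}}dx\Big)^{\frac{n-2}{n}}
\]
hold, if $C_n$ is the sharp constant of the half-space and $R$ is the
hyperbolic or the harmonic radius of $D$?}
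\medskip

For the hyperbolic radius we answer it in every dimension: among smooth
bounded domains, the inequality holds only on balls. For the harmonic radius
we obtain the same answer when $n=3$ and $\partial D$ is connected.

We also show that the inequality with the hyperbolic radius holds on all
proper convex domains if $C_n$ is replaced by a smaller constant depending
only on $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$, $q=\frac{2n}{n-2}$, and let $S_n$ be the best constant in the
Sobolev inequality $\|\nabla f\|_2^2\ge S_n\|f\|_q^2$. Maz'ya \cite{ma} found
that on $\R^n_+=\{(x',t):t>0\}$ an inequality of this type survives the
subtraction of the optimal Hardy term. Its best constant was studied by
Tertikas and Tintarev \cite{tt} for $n\ge4$ and by Benguria, Frank and Loss
\cite{bfl} for $n=3$.

\medskip\noindent
\textbf{Theorem A.} \emph{There is a largest $C_n>0$ such that
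\[
\int_{\R^n_+}\Big(|\nabla f|^2-\frac{f^2}{4t^2}\Big)dx\ge C_n\|f\|_q^2,
\qquad f\in C_0^\infty(\R^n_+).
\]
One has $C_3=S_3$. If $n\ge4$, then $C_n<S_n$ and $C_n$ is attained in the
completion of $C_0^\infty(\R^n_+)$ with respect to the left side.}
\medskip

Filippas, Maz'ya and Tertikas \cite{fmt} extended the inequality to smooth
bounded convex domains, with $t$ replaced by the distance $d$ to the boundary.
Frank and Loss \cite{fl} obtained a constant independent of the domain; see
\cite{bks} for the recent $L^p$ version with $1<p<2$.

Theorem A is invariant under M\"obius maps, whereas $d$ is not. Two
M\"obius covariant substitutes for $2d$ are the hyperbolic radius $R$ and the
harmonic radius $\widetilde R$ (see \cite{bf} and Section 2). This led to the
following question.

\medskip\noindent
\textbf{Question} (\cite[Section 1]{bfl}). \emph{For which domains $D$ is
\begin{equation}\label{main}
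Q(f):=\int_D\Big(|\nabla f|^2-\frac{f^2}{R^2}\Big)dx\ge C_n\|f\|_q^2,
\qquad f\in C_0^\infty(D),
\end{equation}
true, either as it stands or with $\widetilde R$ in place of $R$?}
\medskip

Inequality \eqref{main} holds on balls and their M\"obius images \cite{bfl},
and it was suggested there as a route to the sharp constant on convex
domains. In the plane this route works. Lu and Yang \cite{ly} moved a sharp
inequality from the hyperbolic disc to a convex domain by the Riemann map,
and compared the hyperbolic metric of the domain with that of a supporting
half-plane. In this way they proved the Hardy-Moser-Trudinger inequality
conjectured by Wang and Ye \cite{wy}. We know of no earlier classification for
\eqref{main}. Our main result is the following.

\begin{theorem}\label{t1}
Let $n\ge3$ and let $D\subset\R^n$ be a bounded domain with $C^\infty$
boundary. Then \eqref{main} holds if and only if $D$ is a ball.
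\end{theorem}

By M\"obius invariance this classifies all smooth proper subdomains of the
sphere. In dimension three, the main case of \cite{bfl}, the harmonic radius
can be treated as well.

\begin{theorem}\label{t2}
Let $D\subset\R^3$ be a bounded domain with connected $C^\infty$ boundary.
Then \eqref{main} holds with $\widetilde R$ in place of $R$ if and only if $D$
is a ball.
\end{theorem}

We do not decide the case of the harmonic radius for $n\ge4$, nor for domains
in $\R^3$ bounded by several round spheres. Our last result shows that on
convex domains only the value of the constant in \eqref{main} is at fault.

\begin{theorem}\label{t3}
Let $n\ge3$. There is $c_n>0$ such that $Q(f)\ge c_n\|f\|_q^2$ for every
proper convex domain $D\subset\R^n$ and every $f\in C_0^\infty(D)$.
\end{theorem}

From \cite{ly} we take the idea of working with the canonical complete metric
of the domain, transplanting to it the sharp inequality of hyperbolic space,
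and comparing it with an enclosing half-space. There is no Riemann map when
$n\ge3$, and our proofs measure the error made in the transplantation. At a
non-umbilic boundary point the error has a strict sign. The extremal function
is not known explicitly for $n\ge4$, so we obtain the sign from Pohozaev
identities and a covariance inequality. When all boundary points are umbilic,
we use the positive mass theorem in dimension $n+1$.

This division into two cases comes from the Yamabe problem \cite{sc,es}, and so
does the use of a corrector \cite{mar}. The passage to dimension $n+1$ appears
for the half-space in \cite{be,bfl}.

\section{Hyperbolic radius and harmonic radius}

Throughout, $m=n-1$, $x=(x',t)\in\R^m\times\R$, $r=|x'|$ and $e=(0,1)$. Let
$D$ be a smooth bounded domain. By Loewner and Nirenberg \cite{ln}, there is a
unique positive function $v$ in $D$, vanishing on $\partial D$, with
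\begin{equation}\label{LN}
v\Delta v=\frac n2\big(|\nabla v|^2-1\big).
\end{equation}
Equivalently, $v^{-2}dx^2$ is complete and has scalar curvature $-n(n-1)$. The
hyperbolic radius is $R=2v$. It increases with the domain, and on general
domains it is defined by exhaustion. By \cite{acf,mz}, $v\in C^3(\overline D)$
and $v/d\to1$ at $\partial D$. The harmonic radius is given by
\[
\widetilde R(y)^{2-n}=\int_{\partial D}|x-y|^{2-n}d\omega_y(x),
\]
where $\omega_y$ is harmonic measure. Under a M\"obius map both radii are
multiplied by the conformal factor, so both versions of \eqref{main} are
invariant.

\begin{example}
On the unit ball $R=\widetilde R=1-|x|^2$, and on $\R^n_+$ both radii equal
$2t$. Comparison with supporting half-spaces gives $R\le2d$ on convex domains.
So Theorem \ref{t3} strengthens the inequality with the weight $1/(4d^2)$.
\end{example}

For a smooth function $\xi>0$, integration by parts gives
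\begin{equation}\label{gs}
Q(\sqrt\xi\,\varphi)=\int_D\xi|\nabla\varphi|^2+
\Big(\frac{|\nabla\xi|^2}{4\xi}-\frac{\Delta\xi}2-\frac{\xi}{R^2}\Big)\varphi^2 .
\end{equation}
In particular, by \eqref{LN},
\begin{equation}\label{gsv}
Q(\sqrt v\,\varphi)=\int_Dv|\nabla\varphi|^2-\frac{m}{2n}(\Delta v)\varphi^2 .
\end{equation}
Logarithmic cutoffs $\theta_j(d)\to1$ satisfy $\int d|\nabla\theta_j|^2\to0$.
Hence, for $\xi=v$, or for $\xi=d$ near $\partial D$, inequality \eqref{main}
extends to Lipschitz $\varphi$ that need not vanish on $\partial D$, with $Q$
defined by \eqref{gs}. We use this without further comment.

Let $A$ be the second fundamental form of $\partial D$ (positive for a ball),
$H$ its trace and $A^\circ$ its traceless part. At points of $D$ they are
evaluated at the nearest boundary point. Recall that
$\Delta d=-H-|A|^2d+O(d^2)$.

\begin{lemma}\label{exp}
Let $p\in\partial D$ satisfy $H(p)=0$ and $|A(p)|=1$. Then, as $x\to p$,
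\[
R=2d\Big(1-\frac{Hd}{2m}-ad^2+o(d^2)\Big),\qquad a=\frac1{3(n-2)}.
\]
If $n=3$, the same expansion holds for $\widetilde R$ with $a=\frac5{16}$.
\end{lemma}

\begin{proof}
Inserting $v=d+c_1d^2+c_2d^3+o(d^3)$ in \eqref{LN} gives $c_1=-H/(2m)$ and
$c_2=-|A^\circ|^2/(3(n-2))$. This proves the first claim.

Let $n=3$, $y\in D$ and $\ep=d(y)$. After a rigid motion and a dilation by
$1/\ep$ we have $y=e$, and for $|x|\le c/\ep$ the boundary is a graph
\[
t=\ep\big(P+\tfrac H4r^2\big)+\ep^2P_3+O(\ep^3r^4).
\]
Here $P=\frac12A^\circ(x',x')$, $P_3$ is a homogeneous cubic, and $c>0$ is
small and fixed. Set
\[
\Phi=\frac H2\Big(\frac1{|x+e|}-\frac{t+1}{|x+e|^3}\Big)
+6P(x')\int_1^{c/\ep}\frac{\lambda\,d\lambda}{|x+\lambda e|^5}.
\]
On the dilated domain $|x+\lambda e|\ge c'(|x|+\lambda)$ for
$1\le\lambda\le c/\ep$. So $\Phi$ is harmonic there, and
$|\nabla^j\Phi|\le C(1+|x|)^{-1-j}$ for $j=0,1$. The same bounds hold between
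the graph and $\{t=0\}$. Moreover $\Phi(e)=H/8$ and
\[
\Phi(x',0)=2\big(P+\tfrac H4r^2\big)(1+r^2)^{-3/2}+O(\ep^3r^2).
\]
On the graph,
$|x-e|^{-1}-|x+e|^{-1}=2t(1+r^2)^{-3/2}+O(|t|^3(1+r)^{-5})$, and for
$|x|\ge c/\ep$ this difference is $O(\ep^2)$. Therefore
\[
\ep^{-2}\big(|x-e|^{-1}-|x+e|^{-1}-\ep\Phi\big)
\]
is uniformly bounded on the boundary. As $y\to p$, it converges there locally
uniformly to
\[
2P_3(1+r^2)^{-3/2}+30P^2\int_1^\infty\lambda^2(r^2+\lambda^2)^{-7/2}d\lambda .
\]
The measures $\omega_e$ converge weakly to $\frac1{2\pi}(1+r^2)^{-3/2}dx'$.
The angular means of $P_3$ and $P^2$ are $0$ and $r^4/16$. With
$s=(1+r^2)^{-1/2}$, the integral of the limit is thus
$\frac{15}8\int_0^1(\frac2{15}-\frac{s^3}3+\frac{s^5}5)ds=\frac5{32}$. Hence
\[
\frac{\ep}{\widetilde R(y)}=\frac12+\frac{H\ep}8+\frac{5\ep^2}{32}+o(\ep^2).
\]
Since $H\to0$, the second claim follows.
\end{proof}

\section{Extremal functions on hyperbolic space}

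Let $\rho$ be the hyperbolic distance from $e$ in $\R^n_+$, and put
\[
Z=\cosh\rho=\frac{1+r^2+t^2}{2t},\qquad\text{so that}\quad
Z_r=\frac rt,\quad Z_t=\frac{t-Z}t .
\]
Assume first that $n\ge4$. Integrals are over $\R^n_+$. By symmetrization on
hyperbolic space (see also \cite{ms}), Theorem A has an extremal
$\sqrt t\,w$ with $w=t^{-m/2}U(Z)>0$. We normalize it so that
\begin{equation}\label{EL}
-\operatorname{div}(t\nabla w)=t^{q/2}w^{q-1}.
\end{equation}
Then
\begin{equation}\label{Y0}
Y_0:=\int t^{q/2}w^q=\int t|\nabla w|^2=C_nY_0^{2/q}.
\end{equation}
With $V=-U'$ and $E=4(q-1)U^{q-2}$, we have on $[1,\infty)$
\begin{gather}
(Z^2-1)V'+nZV=\tfrac{m^2}4U+U^{q-1},\label{ode1}\\
(Z^2-1)V''+(n+2)ZV'+\tfrac14\big((n+1)^2+E\big)V=0.\label{ode2}
\end{gather}
Writing these equations in divergence form shows that $V>0$ and $V'<0$. Define
\[
k=-\frac{V'}V,\qquad\beta=Z-\frac n{2k},\qquad G=\frac{w_r}r,\qquad
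\varrho=tG^2=t^{-n}V^2 .
\]
Direct differentiation gives
\begin{equation}\label{der}
\varrho_r=-\frac{2k}t\,r\varrho,\qquad
\varrho_t=-\frac{2k}t(t-\beta)\varrho,\qquad
2tw_t=-mw+(t^2-1-r^2)G .
\end{equation}

\begin{lemma}\label{decay}
We have $w\asymp(1+|x|)^{-m}$ and
\[
(1+|x|)|\nabla w|+(1+|x|)^2|G|+(1+|x|)^3|\nabla G|\le C(1+|x|)^{-m}.
\]
Moreover $Zk\to\frac{n+1}2$ and $\beta/Z\to\frac1{n+1}$ as $Z\to\infty$.
\end{lemma}

\begin{proof}
Write $U=\sigma^{m/2}\Theta(\sigma)$ with $\sigma=1/Z$. Then \eqref{ode1} reads
\[
\big(\sigma(1-\sigma^2)^{\frac n2}\Theta'\big)'
=\sigma(1-\sigma^2)^{\frac n2-1}
\Big(\tfrac{m(m+2)}4\Theta-\sigma^{\frac2{n-2}}\Theta^{q-1}\Big).
\]
Finite energy gives $\int_0^{1/2}\sigma\Theta'^2d\sigma<\infty$, so
$\Theta=O(|\log\sigma|^{1/2})$ near $0$. By the equation, $\sigma\Theta'$ has
a limit at $0$, and this limit must vanish. Integrating, we get
$\Theta\in C^2[0,1]$ and $\Theta'(0)=0$. Gronwall's inequality shows that
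$\Theta(0)>0$. All the claims now follow from
$w=(\frac2{1+|x|^2})^{m/2}\Theta(\frac{2t}{1+|x|^2})$ and
$V=\sigma^{m/2+1}(\frac m2\Theta+\sigma\Theta')$.
\end{proof}

Since $m\ge3$, Lemma \ref{decay} justifies the integrations by parts below. Put
\begin{gather*}
\mathcal L=t|\nabla w|^2-\frac2qt^{q/2}w^q,\qquad J=\frac{r^2}{6m}-\frac{t^2}2,\\
W=\int tw^2,\qquad M=\int t^2r^2\varrho,\qquad N=\int r^4\varrho .
\end{gather*}

\begin{lemma}\label{ident}
If $g=g(t)$ and $tg'(t)$ are bounded, then
\begin{equation}\label{rot}
(m+2)\int(1-t^2)g\,r^2\varrho=\int\big((m-4)g-2tg'\big)r^4\varrho .
\end{equation}
Furthermore, with $a=\frac1{3(n-2)}$,
\begin{equation}\label{poh}
\int\mathcal LJ+\frac Mm+\frac N{m(m+2)}+\frac{1-a}2W=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{der}, $(t^2-1-r^2)\varrho_r/r-2t\varrho_t=2n\varrho$. Multiplying by
$gr^4$ and integrating by parts gives \eqref{rot}.

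Let $X=\int t^2rw_rw_t$, $T=\int t^3w_t^2$ and $Y=\int t^{q/2+2}w^q$. Testing
\eqref{EL} with $t^2w$, $t^3w_t$, $t^2rw_r$ and $r^3w_r$ gives, in this order,
\begin{gather*}
M+T-2W=Y,\qquad 2M-T=\Big(\frac12+\frac3q\Big)Y,\\
m\int t^2\mathcal L=2M+4X,\qquad (m+2)\int r^2\mathcal L=6N .
\end{gather*}
The first two yield $2M=\frac43W+(1+\frac2q)Y$ and
$\int t^2\mathcal L=2W+(1-\frac2q)Y$. Since $m(1-\frac2q)=1+\frac2q$, the
third becomes $X=(\frac m2-\frac13)W$. On the other hand, the last formula in
\eqref{der} and \eqref{rot} with $g=1$ give
\[
2X=\frac{m^2}2W+\int(t^2-1-r^2)r^2\varrho=\frac{m^2}2W-\frac{2(m-1)}{m+2}N .
\]
Thus $\frac{2N}{m(m+2)}=\frac{3m^2-6m+4}{6m(m-1)}W$. The first three terms of
\eqref{poh} therefore add up to
\[
-\frac{2X}m+\frac{2N}{m(m+2)}=\Big(\frac1{6(m-1)}-\frac12\Big)W=\frac{a-1}2W.
\qedhere
\]
\end{proof}

\begin{lemma}\label{mono}
If $n\ge6$, then $\beta$ is increasing on $[1,\infty)$.
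\end{lemma}

\begin{proof}
Let $b=Z-\beta=n/(2k)>0$. Equations \eqref{ode2} and \eqref{ode1} become
\begin{gather}
2n(Z^2-1)\beta'=n(n+2)(\beta^2-1)+b^2(1+E),\label{b1}\\
\frac{2n}b\,(b^2+1-\beta^2)\frac VU=m^2+\frac E{q-1}.\label{b2}
\end{gather}
Differentiating \eqref{b1}, we get
\begin{equation}\label{b3}
2n(Z^2-1)\beta''+\big[4nZ-2n(n+2)\beta+2b(1+E)\big]\beta'=b\,(2+2E+bE').
\end{equation}
Consider a point where $(Z^2-1)\beta'=0$. There \eqref{b1} gives
$n(n+2)(b^2+1-\beta^2)=b^2((n+1)^2+E)$. Using \eqref{b2},
$E'=-(q-2)EV/U$ and $(q-1)m^2=(n+1)^2+\frac4{n-2}$, we find
\[
2+2E+bE'=2-\frac{8E}{(n-2)((n+1)^2+E)}>0 .
\]
At $Z=1$ we have $b(1+E)=n(n+2)(1+\beta)$, so the bracket in \eqref{b3} equals
$2n(n+4)$. Hence $\beta'(1)>0$. At a first zero of $\beta'$, \eqref{b3} would
give $\beta''>0$, which is impossible.
\end{proof}

We come to the key estimate. Let $d\nu=\frac{2k}tr^4\varrho\,dx$. For
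$\zeta=\zeta(r,t)$ set
\[
\mathcal B(\zeta)=\int\big(\zeta_r^2+(\zeta_t-2)^2-2\big)r^4\varrho\,dx
+\int\zeta^2d\nu .
\]

\begin{lemma}\label{sign}
For every $n\ge4$ there are $\gamma\in\R$ and
$\eta=\eta(r,t)\in C_0^\infty(\R^n_+)$ such that $\mathcal B(t-\gamma+\eta)<0$.
\end{lemma}

\begin{proof}
By \eqref{der}, for Lipschitz $\zeta$,
\begin{equation}\label{ibp}
\int(t-\gamma)^2d\nu=(m+2)\int(t-\gamma)^2r^2\varrho,\qquad
\int\zeta_t\,r^4\varrho=\int\zeta\,(t-\beta)\,d\nu .
\end{equation}
Hence the derivative of $\mathcal B$ at $t-\gamma$ in the direction $\eta$ is
$2\int(\beta-\gamma)\eta\,d\nu$. It is nonzero for some $\eta$, because $\beta$
is not constant. So it suffices to find $\gamma$ with
$\mathcal B(t-\gamma)\le0$.

If $n=5$, then \eqref{rot} with $g=\frac{1-t}{1+t}$ gives
\[
\mathcal B(t-1)=6\int(1-t)^2r^2\varrho-N
=\int\Big(\frac{4t}{(1+t)^2}-1\Big)r^4\varrho\le0 .
\]

Let $n\ne5$. By \eqref{ibp} with $\zeta=1$, the functions $t$ and $\beta$ have
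the same mean with respect to $\nu$. Let $\gamma$ be this mean, and let
$\bar t(Z)$ be the conditional mean of $t$ given $Z$. By \eqref{ibp} with
$\zeta=t-\gamma$,
\begin{equation}\label{cov}
\mathcal B(t-\gamma)=\int(t-\gamma)(\beta-\gamma)\,d\nu
=\int\big(\bar t(Z)-\gamma\big)\big(\beta(Z)-\gamma\big)\,d\nu .
\end{equation}
With $s=\log t$ we have $r^2=2t(Z-\cosh s)$. So $d\nu$ is a constant multiple of
$kV^2\exp((1-\frac m2)s)\,\kappa_Z(s)\,ds\,dZ$, where
$\kappa_Z(s)=(Z-\cosh s)_+^{m/2+1}$. Therefore
\[
\bar t(Z)=\frac{\int_0^\infty\cosh((\frac m2-2)s)\,\kappa_Z(s)\,ds}
{\int_0^\infty\cosh((\frac m2-1)s)\,\kappa_Z(s)\,ds}.
\]
If $n=4$, then $\bar t\equiv1=\gamma$ and \eqref{cov} vanishes. If $n\ge6$, the
quotient of the two hyperbolic cosines decreases in $s>0$, and
$\kappa_{Z_1}/\kappa_{Z_2}$ is nonincreasing for $Z_1<Z_2$. By Chebyshev's
integral inequality, $\bar t$ is nonincreasing. By Lemma \ref{mono} and the
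same inequality, the covariance \eqref{cov} is nonpositive.
\end{proof}

For $n=3$ there is no extremal. Its role is played by the Green function of
\cite{bfl},
\begin{equation}\label{green}
\Gamma=\sqrt t\,w,\qquad w=\frac2{|x-e|\,|x+e|}.
\end{equation}
Here $\operatorname{div}(t\nabla w)=0$ away from $e$. We say that $f$ has a
\emph{pole} at $y$ if $f-|x-y|^{-1}$ is Lipschitz near $y$ and vanishes at
$y$. For such $f$, let $Q^*(f)$ be the limit as $\delta\to0$ of the integral
defining $Q(f)$, taken over $|x-y|>\delta$, minus $4\pi/\delta$. Formula
\eqref{gs} gives the same limit, since the boundary term on $|x-y|=\delta$ is
$O(\delta)$. As $|x+e|^2=|x-e|^2+4t$, the function $\Gamma$ has a pole at $e$.
An integration by parts gives $Q^*(\Gamma)=0$ on $\R^3_+$.

The next lemma is the test function argument of \cite{sc,dr}.

\begin{lemma}\label{pole}
Let $n=3$ and suppose that \eqref{main} holds on $D$ for one of the two radii.
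Then $Q^*(f)\ge0$ for every test function $f$ with a pole.
\end{lemma}

\begin{proof}
After a cutoff, $f$ has compact support in $D$. Let
$b_\delta=(\delta^2+|x-y|^2)^{-1/2}$ and $g=f-b_0$, so that
$Q^*(f)=\int_{\R^3}|\nabla g|^2-\int f^2/R^2$. Put
$f_\delta=f+\theta(b_\delta-b_0)$, where $\theta\in C_0^\infty(D)$ equals $1$
near $y$. Then $f_\delta=b_\delta+g+O(\delta^2)$ in $\dot H^1(\R^3)$. We have
$\|\nabla b_\delta\|_2^2=S_3\|b_\delta\|_6^2=c/\delta$ and
\[
\int\nabla b_\delta\cdot\nabla g=3\delta^2\int b_\delta^5g\to4\pi g(y)=0 .
\]
By convexity,
$\|b_\delta+g\|_6^2\ge\|b_\delta\|_6^2+2\|b_\delta\|_6^{-4}\int b_\delta^5g
=\|b_\delta\|_6^2+o(1)$. Hence
$0\le Q(f_\delta)-S_3\|f_\delta\|_6^2\le Q^*(f)+o(1)$.
\end{proof}

\section{Proof of Theorem \ref{t1} and Theorem \ref{t2}}

We first treat non-umbilic points.

\begin{lemma}\label{local}
If $\partial D$ has a non-umbilic point, then \eqref{main} fails. If $n=3$, it
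also fails with $\widetilde R$ in place of $R$.
\end{lemma}

\begin{proof}
Let $p$ be such a point. The sphere or hyperplane tangent to $\partial D$ at
$p$ with the same mean curvature contains a point outside $\overline D$. After
an inversion at that point and a similarity, $p=0$, the inner normal is $e$,
$H(p)=0$ and $|A(p)|=1$. From now on $A=A(p)$ and $P=\frac12A(x',x')$. The
angular means of $P$, $P^2$ and $|Ax'|^2$ are $0$, $\frac{r^4}{2m(m+2)}$ and
$\frac{r^2}m$.

On $D/\ep$ use Fermi coordinates: $t$ is the distance to the boundary, and
$x'$ are geodesic normal coordinates on the boundary. By the Gauss equation,
the Ricci tensor of $\partial D$ at $p$ is $-A^2$. For $\ep|x|$ small, the
Euclidean metric $dt^2+g_{ij}dx_idx_j$ therefore satisfies
\begin{align*}
g^{ij}&=\delta_{ij}+2\ep tA_{ij}
+\ep^2\big(3t^2(A^2)_{ij}+t\,l_{ij}+K_{ij}\big)+O(\ep^3|x|^3),\\
\sqrt{\det g}&=1+\ep^2(J+t\,l_1)+O(\ep^3|x|^3).
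\end{align*}
By Lemma \ref{exp}, the coefficient of $\varphi^2$ in \eqref{gs} with $\xi=d=t$
is
\[
\ep^2\Big(\frac{1-a}2\,t+l_2+o(1)|x|\Big),\qquad
\text{where $o(1)\to0$ as $\ep|x|\to0$.}
\]
Here $l_{ij},l_1,l_2$ are linear in $x'$, and $K_{ij}x_j=0$ by the Gauss lemma.
So these terms contribute nothing against functions of $(r,t)$.

Let $\theta$ be a cutoff with small support, equal to $1$ near $0$. For a
Lipschitz function $\chi(r,t)$ to be chosen, take
\[
f_\ep=\sqrt t\;\theta(\ep|x|)\,(w+\ep\psi),\qquad\psi=PG\chi .
\]

\emph{The case $n\ge4$.} By Lemma \ref{decay}, $|\psi|\le C(1+|x|)w$, and the
cutoff and all remainders contribute $o(\ep^2)$. The terms of order $\ep$ have
zero angular mean. Thus $\|f_\ep\|_q^q=Y_0+O(\ep^2)$ and
\begin{equation}\label{second}
Q(f_\ep)-\frac2q\|f_\ep\|_q^q=\Big(1-\frac2q\Big)Y_0+\ep^2(I_1+I_2)+o(\ep^2),
\end{equation}
where
\begin{align*}
I_1&=\int\mathcal LJ+\frac3mt^3w_r^2+\frac{1-a}2tw^2,\\
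I_2&=\int4t^2A_{ij}\partial_iw\,\partial_j\psi+t|\nabla\psi|^2
-(q-1)t^{q/2}w^{q-2}\psi^2 .
\end{align*}
Let $L=-t^{-1}\operatorname{div}(t\nabla\,\cdot\,)-(q-1)t^{q/2-1}w^{q-2}$ and
$h=-G_r/(rG)=k/t$. Differentiating \eqref{EL} gives $L(x_iG)=0$ for $i\le m$.
Since $P$ is a harmonic quadratic form, it follows that $L(PG)=2hPG$. Also
$A_{ij}\partial_i\partial_jw=-2hPG$. Integration by parts yields
\begin{equation}\label{I2}
I_2=\frac1{2m(m+2)}\int\big(|\nabla\chi|^2+2h(\chi^2+4t\chi)\big)\,tr^4G^2 .
\end{equation}
Choose $\chi=\zeta-2t$, where $\zeta=t-\gamma+\eta$ comes from Lemma
\ref{sign}. By \eqref{ibp}, the integral in \eqref{I2} equals
$\mathcal B(\zeta)+2N-4(m+2)M$. Then \eqref{poh} gives
\[
I_1+I_2=\frac{\mathcal B(\zeta)}{2m(m+2)}<0 .
\]
But \eqref{main} and \eqref{Y0} would imply
$Q(f_\ep)\ge Y_0+\frac2q(\|f_\ep\|_q^q-Y_0)-O(\ep^4)$, which contradicts
\eqref{second}.

\emph{The case $n=3$.} Now $w$ is given by \eqref{green}. Take $\chi=0$ for
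$|x|\le2$ and $\chi=-\frac12(t+|x|)$ for $|x|\ge3$. Let $\theta_1$ be a cutoff,
radial about $e$, supported in $B_{1/2}(e)$ and equal to $1$ near $e$. Replace
$f_\ep$ by $\theta_1\Gamma+(1-\theta_1)f_\ep$, where $\theta_1$ and $\Gamma$
are evaluated in Cartesian coordinates. The new $f_\ep$ has a pole at $e$.

On bounded sets the Fermi chart is $x+\ep(-tAx',P)+O(\ep^2)$, together with its
derivatives, and near the pole $f_\ep$ does not depend on $\ep$. Compute
$Q^*(f_\ep)$ from \eqref{gs}. The contribution of $\{|x|\le2\}$ differs from
its value at $\ep=0$ by $\ep\,l(A)+O(\ep^2)$, with $l$ linear and rotation
invariant. As $A$ is traceless, $l(A)=0$.

On $\{|x|\ge2\}$ we repeat the computation of $I_1$ and \eqref{I2}, with the
nonlinear terms omitted. The terms of order $\ep$ again vanish. The cutoff and
the cubic remainders contribute $O(\ep^2)$, and the remainder in the potential
contributes $o(\ep^2\log\frac1\ep)$. Since $w=2|x|^{-2}(1+O(|x|^{-2}))$, the
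integrand of order $\ep^2$ is homogeneous of degree $-3$ up to an integrable
error. On the unit hemisphere, where $r^2=1-t^2$, its homogeneous part is
\[
4t\Big[\frac{r^2}3-2t^2+6t^2r^2+\frac{1-a}2
+\frac{r^4}4\Big(\frac52-\frac{23}2t-14t^2\Big)\Big].
\]
We integrate this against $2\pi\,dt$ over $(0,1)$ and use $Q^*(\Gamma)=0$. The
result is
\[
Q^*(f_\ep)=4\pi\Big(\frac{61}{420}-\frac a2+o(1)\Big)\ep^2\log\frac1\ep .
\]
Both $a=\frac13$ and $a=\frac5{16}$ exceed $\frac{61}{210}$. So
$Q^*(f_\ep)<0$ for small $\ep$, and Lemma \ref{pole} completes the proof.
\end{proof}

For the umbilic case we need the positive mass theorem of Witten \cite{wi}, in
the version of Bartnik \cite{ba}.

\medskip\noindent
\textbf{Theorem B.} \emph{Let $(\mathcal M,g)$ be a complete connected spin
manifold of dimension $n+1$, with a $C^2$ metric of zero scalar curvature.
Suppose that outside a compact set there are coordinates $X$, ranging over the
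exterior of a ball, in which $\partial^j(g-\delta)=O(|X|^{-\tau-j})$ for
$j\le2$ and some $\tau>\frac{n-1}2$. Then the ADM mass is positive unless
$(\mathcal M,g)$ is Euclidean space.}

\begin{lemma}\label{spheres}
If $\partial D$ consists of two or more round spheres, then \eqref{main} fails.
\end{lemma}

\begin{proof}
Suppose that \eqref{main} holds. After a M\"obius map, $D=\R^n_+\setminus K$,
where $K\subset\R^n_+$ is a nonempty finite union of disjoint closed balls. By
the strong maximum principle, $v<t$.

\emph{Step 1: the behavior of $v$ at the boundary.} Fix a boundary component.
Let $v_0$ be the solution of \eqref{LN} for the round domain which it bounds
and which contains $D$. In the hyperbolic metric $v_0^{-2}dx^2$, the function
$\phi=(v_0/v)^{(n-2)/2}-1\ge0$ tends to $0$ at infinity and satisfies
\[
\Delta_{\mathbb H}\phi=\tfrac{n(n-2)}4\big((1+\phi)^{q-1}-(1+\phi)\big)\ge n\phi .
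\]
If $\rho$ is the hyperbolic distance from a point, then
$(\Delta_{\mathbb H}-n)\exp(-n\rho)\le0$. By the maximum principle and interior
estimates, $\phi$ and its hyperbolic derivatives are $O(\exp(-n\rho))$. For the
hyperplane this says that, away from $K$,
\begin{equation}\label{vt}
|\nabla^j(v/t-1)|\le Ct^{n-j}(1+|x|)^{-2n},\qquad j\le3 .
\end{equation}

\emph{Step 2: a manifold of dimension $n+1$.} Let $\mathcal M$ be obtained from
$\overline D\times\mathbb S^1$ by collapsing the circles over $\partial D$.
Choose a smooth $\Lambda>0$ on $\overline D$ with $\Lambda=1$ outside a small
neighborhood of $K$. Near each sphere of $\partial K$, let $\Lambda^2dx^2$ be
the metric of the unit sphere $\mathbb S^n$ for which that sphere is an
equator. Set
\[
\hat g=\Lambda^2(dx^2+v^2d\vartheta^2),\qquad\vartheta\in\R/2\pi\mathbb Z .
\]
With $v_0$ in place of $v$, this metric would be round near $\partial K$ and
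flat near $\{t=0\}$. As $n\ge3$, Step 1 shows that $\hat g$ is a $C^{2,1}$
metric on $\mathcal M$. In the coordinates
$X=(x',t\cos\vartheta,t\sin\vartheta)$, \eqref{vt} gives
$\partial^j(\hat g-\delta)=O(|X|^{-n-j})$ for $j\le3$. Hence $\hat g$ has mass
zero, and its scalar curvature $\hat S$ is $O(|X|^{-n-2})$.

The manifold $\mathcal M$ is spin, because it can be realized as the
hypersurface $\{(x,z)\in\R^n\times\R^2:|z|^2=F(x)\}$, with $F$ a defining
function of $D$. It is not contractible. Indeed, a sphere of $\partial K$ meets
transversally, in one point, the $2$-sphere lying over an arc that joins it to
$\{t=0\}$.

The metric $dx^2+v^2d\vartheta^2$ has scalar curvature $-2\Delta v/v$. By
\eqref{gsv} and conformal covariance, every $u\in C_0^\infty(D)$ satisfies
\begin{equation}\label{lift}
\int_{\mathcal M}\Big(|\nabla u|^2+\frac m{4n}\hat Su^2\Big)dV_{\hat g}
=2\pi Q(\sqrt v\,\Lambda^{m/2}u).
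\end{equation}
The collapsed set has codimension two. So such $u$ are dense among the
$\mathbb S^1$-invariant functions in $\dot H^1(\mathcal M)$. On this space the
form \eqref{lift} is a compact perturbation of the Dirichlet integral, and by
\eqref{main} it is positive on nonzero functions. It is therefore coercive.

Consequently there is an invariant solution of
$-\Delta_{\hat g}u+\frac m{4n}\hat Su=0$ with $u-1\in\dot H^1(\mathcal M)$. It
has the standard expansion $u=1+\mu|X|^{-m}+o(|X|^{-m})$, which may be
differentiated (see \cite{ba}). Coercivity shows that its negative part
vanishes, and so $u>0$. The metric $u^{4/m}\hat g$ is scalar flat, and its mass
is a positive multiple of $\mu$. Theorem B gives $\mu>0$.

\emph{Step 3: the test function.} The function $f_0=\sqrt v\,\Lambda^{m/2}u$
solves $\Delta f_0+f_0/R^2=0$. By \eqref{vt},
\[
f_0/\sqrt t=1+\mu|x|^{-m}+o(|x|^{-m}).
\]
Choose a large $\ell$ and then $c$ with $1<c<\inf_{|x|=\ell}f_0/\sqrt t$. Put
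$f_1=f_0/c$ for $|x|\le\ell$ and $f_1=\max(f_0/c,\sqrt t)$ for $|x|\ge\ell$.
Since $v<t$, we have $\Delta\sqrt t+\sqrt t/R^2>0$. So $\Delta f_1+f_1/R^2$ is
a nonnegative measure. For large $|x|$ we have $f_1=\sqrt t$, and there the
measure has a positive density. Hence there are a ball $B\Subset D$ and
$c_1>0$ such that
\[
Q(f_1\varphi)\le\int_Df_1^2|\nabla\varphi|^2-c_1\int_B\varphi^2 .
\]
Since $f_1^2\le Cv$, cutoffs allow the choice $\varphi(x)=w(x/\lambda)$. On
bounded sets, $\varphi\to w(0)>0$ and $\nabla\varphi=O(1/\lambda)$ as
$\lambda\to\infty$. Thus, for some $c_2>0$ and all large $\lambda$,
\begin{equation}\label{gain}
Q(f_1\varphi)\le\int_{\R^n_+}t|\nabla\varphi|^2-c_2 .
\end{equation}
If $n\ge4$, the integral equals $\lambda^mY_0$, while
$\|f_1\varphi\|_q^q=\lambda^{mq/2}Y_0+O(1)$. By \eqref{Y0},
$C_n\|f_1\varphi\|_q^2=\lambda^mY_0+o(1)$, which contradicts \eqref{main}.

If $n=3$, then $\lambda^{-3/2}f_1\varphi$ equals $\lambda^{-1}\Gamma(x/\lambda)$
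near $\lambda e$, so it has a pole there. Subtracting the singular part from
both sides of \eqref{gain} and using $Q^*(\Gamma)=0$, we get
$Q^*(\lambda^{-3/2}f_1\varphi)\le-c_2\lambda^{-3}$. This contradicts Lemma
\ref{pole}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t1}.} Balls satisfy \eqref{main} by
Theorem A and M\"obius invariance. Conversely, suppose that \eqref{main} holds.
By Lemma \ref{local}, $\partial D$ is totally umbilic, so each of its
components is a round sphere. By Lemma \ref{spheres} there is only one
component. Hence $D$ is a ball. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t2}.} On a ball $\widetilde R=R$, so the
inequality holds. Conversely, if it holds, then Lemma \ref{local} shows that
the connected surface $\partial D$ is totally umbilic, hence a round sphere.
\qed

\section{Proof of Theorem \ref{t3}}

By exhaustion we may assume that $D$ is smooth, bounded and convex. We first
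show that $|\nabla v|\le1$; stronger concavity properties of $v$ are known
\cite{hs}. Applying $\Delta$ to \eqref{LN} gives
\[
v\,\Delta(\Delta v)-(n-2)\nabla v\cdot\nabla\Delta v
=n|\nabla^2v|^2-(\Delta v)^2\ge0 .
\]
On $\partial D$ we have $\Delta v=-\frac nmH\le0$. By the maximum principle
$\Delta v\le0$ in $D$, and so $\alpha:=1-|\nabla v|^2$ takes values in $[0,1]$.

We now reduce the claim to the $L^1$ Sobolev inequality, in the manner of
\cite{ma,fmt}. We may assume that $f\ge0$. Put
$\Xi=\nabla f-\frac f{2v}\nabla v$ and $s=\frac{2m}{n-2}$, so that $2(s-1)=q$.
By \eqref{gsv},
\[
Q(f)=\int_D|\Xi|^2+\frac m4\,\frac{\alpha f^2}{v^2}.
\]
By \eqref{LN}, $\int\nabla v\cdot\nabla f^s=\frac n2\int\alpha f^s/v$. This
identity can be written as
\[
\frac s2\int_D\frac{f^s}v
=-s\int_Df^{s-1}\,\Xi\cdot\nabla v+\frac{n+s}2\int_D\frac{\alpha f^s}v .
\]
Using $|\nabla v|\le1$, $\alpha^2\le\alpha$ and the Cauchy-Schwarz inequality,
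we obtain
\begin{align*}
\int_D|\nabla f^s|&\le s\int_Df^{s-1}|\Xi|+\frac s2\int_D\frac{f^s}v\\
&\le\int_Df^{s-1}\Big(2s|\Xi|+\frac{n+s}2\,\frac{\alpha f}v\Big)
\le C\|f\|_q^{s-1}Q(f)^{1/2},
\end{align*}
with $C$ depending only on $n$. Finally, the $L^1$ Sobolev inequality gives
$\|f\|_q^s=\|f^s\|_{n/m}\le C\int_D|\nabla f^s|$. Hence
$\|f\|_q\le CQ(f)^{1/2}$, as claimed. \qed

\end{document}
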